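\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Sign}{{\rm Sign}}
\newcommand{\Fix}{{\rm Fix}}

\title[$\eta$-invariant and periodic diffeomorphisms of spheres]{$\eta$-invariant and a problem of Abresch-Dur\'an-P\"uttmann-Rigas on periodic diffeomorphisms of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
By means of $\eta$-invariants, we compute the Eells-Kuiper invariant of the mapping torus of a periodic diffeomorphism of $S^{4k-2}$. It follows that every orientation preserving periodic diffeomorphism of $S^6$ is isotopic to the identity, which answers a question of Abresch, Dur\'an, P\"uttmann and Rigas. For every $k\geq 2$ we also determine the primes $p$ for which $S^{4k-2}$ has a diffeomorphism of order $p$ with nonzero invariant. For example, $S^{18}$ has a diffeomorphism of order $7$ which is not isotopic to the identity.
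\end{abstract}
\maketitle

\section{Introduction}

The $\eta$-invariant of Atiyah-Patodi-Singer \cite{APS} expresses certain invariants of differential topology without reference to a bounding manifold. Tang and Zhang \cite{TZ} used this to find the Eells-Kuiper invariant of the quotient of a $7$-sphere by a free involution, reducing it to fixed point contributions for the Dirac and Signature operators. Here we apply their idea to a quotient of $S^1\times S^n$ by a cyclic group, namely the mapping torus of a periodic diffeomorphism of $S^n$.

Let $f$ be an orientation preserving diffeomorphism of $S^n$, $n\geq5$, and let $\Sigma_f=D^{n+1}\cup_fD^{n+1}$. By the work of Smale and Cerf \cite{Ce}, the map $f\mapsto\Sigma_f$ identifies $\pi_0{\rm Diff}^+(S^n)$ with the group $\Theta_{n+1}$ of homotopy spheres, which is finite \cite{KM}. Thus some power of $f$ is isotopic to the identity. The Nielsen realization problem asks whether $f$ is itself isotopic to a periodic map.

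The first nontrivial case is $\pi_0{\rm Diff}^+(S^6)\cong\Z_{28}$. In their study of explicit exotic diffeomorphisms of $S^6$ and $S^{14}$, Abresch, Dur\'an, P\"uttmann and Rigas \cite{ADPR} posed the question: \emph{which isotopy classes of orientation preserving diffeomorphisms can be realized by maps of finite order?} In particular, they asked for a diffeomorphism of $S^6$ of order $7$ in the class $4\in\Z_{28}$, and they raised the possibility of an involution in the class $14$. Nielsen realization has since been studied on other high dimensional manifolds, for instance on exotic negatively curved ones \cite{BT}, but we know of no earlier answer to this question. Our first result settles it for $S^6$.

\begin{thm}
\emph{Every orientation preserving diffeomorphism of $S^6$ of finite order is isotopic to the identity.}
\end{thm}

Each component of a compact Lie group contains an element of finite order. This gives the following consequence.

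\begin{cor}
\emph{For any Riemannian metric on $S^6$, all orientation preserving isometries are isotopic to the identity.}
\end{cor}

In higher dimensions the answer is different. For $n=4k-2$, let $\mu(f)\in\Q/\Z$ be the Eells-Kuiper invariant \cite{EK} of $\Sigma_f$. It is additive under composition and vanishes if $f$ is isotopic to the identity. For an odd prime $p$, let $d(p)\geq2$ be the multiplicative order of $2$ modulo $p$. Let $B_{2k}$ be the Bernoulli numbers, so that $B_2=\frac16$.

\begin{thm}
\emph{Let $k\geq2$ and let $p$ be a prime. There is an orientation preserving diffeomorphism $f$ of $S^{4k-2}$ of order $p$ with $\mu(f)\neq0$ if and only if one of the following holds:}

(i) \emph{$p=2$ and $k$ is odd;}

(ii) \emph{$p$ is odd, $d(p)$ is a proper divisor of $2k-1$, and $p$ does not divide the numerator of $B_{2k}/2k$.}

\noindent\emph{Moreover, if $f$ has any finite order and an odd prime $p$ divides the order of $\mu(f)$, then $d(p)$ is a proper divisor of $2k-1$.}
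\end{thm}

The invariant $\mu$ is injective on $\Theta_7$, on $\Theta_{11}$ and on the subgroup $bP_{16}$ of index two in $\Theta_{15}$ \cite{EK,KM}. Since $d(7)=3$ and $7$ is a regular prime, we obtain the following.

\begin{cor}
\emph{All diffeomorphisms of odd order of $S^{10}$ and $S^{14}$ are isotopic to the identity, while $S^{10}$ has an orientation preserving involution which is not. For every $s\geq1$, the sphere $S^{12s+6}$ has a diffeomorphism of order $7$ which is not isotopic to the identity.}
\end{cor}

\begin{rem}
The use of the equivariant Signature to constrain actions on spheres goes back to Atiyah-Bott and Milnor \cite{AB}. Ewing \cite{Ew} found that, for actions of odd prime order, it allows nonzero normal Chern classes only along a fixed $2$-sphere and only when $d(p)$ is odd. Schultz \cite{Sc} showed that such actions exist. Section 3 is a variant of Ewing's calculation. What is new here is the link with the isotopy class, the treatment of $2$-power orders on $S^6$, and the exact $p$-divisibility of the Chern numbers, on which $\mu(f)$ depends.
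\end{rem}

\begin{rem}
For $k\geq4$ the invariant $\mu$ does not detect all of $\Theta_{4k-1}$, and for $k\geq 3$ we do not determine its values on maps of order $2^a$ with $a\geq2$. So outside dimension $6$ we do not give the full list of realizable classes.
\end{rem}

Section 2 expresses $\mu(f)$ through the equivariant index of the Dirac operator. Section 3 compares the fixed point contributions to this index with those to the Signature. Theorems 1.1 and 1.2 are then proved in Sections 4 and 5.

\section{Periodic diffeomorphisms and the Eells-Kuiper $\mu$ invariant}

Throughout, $k\geq2$ and $n=4k-2$. Put $a_k=1$ for even $k$ and $a_k=2$ for odd $k$, and put $t_k=\big(2^{2k+1}(2^{2k-1}-1)\big)^{-1}$. The combination $N_k=\widehat A_k+t_kL_k$ of the Hirzebruch polynomials involves only $p_1,\dots,p_{k-1}$.

Let $M$ be a closed spin $(4k-1)$-manifold with $H^{4i}(M;\R)=0$ for $0<i<k$. If $M$ bounds a spin manifold $W$, then these Pontrjagin classes of $W$ lift to $H^*(W,M;\Q)$, and one sets \cite{EK}
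$$\mu(M)\equiv\frac1{a_k}\big(N_k[W,M]-t_k\,\Sign(W)\big)\ \ {\rm mod}\ \Z.\eqno(2.1)$$
By Brumfiel \cite{Bru}, every homotopy $(4k-1)$-sphere $\Sigma$ bounds a spin manifold whose decomposable Pontrjagin numbers vanish. Therefore
$$2^{2k+2}(2^{2k-1}-1)\,\mu(\Sigma)\equiv0\ \ {\rm mod}\ \Z.\eqno(2.2)$$

Choose a metric on $M$. Let $D_M$ and $B_M$ be the Dirac and odd Signature operators, and let $\overline\eta=\frac12(\eta+\dim\ker)$. Let $\widehat N_k$ be the form obtained from $N_k$ by replacing one Pontrjagin form in each monomial by a primitive. The index theorem of \cite{APS} gives the intrinsic formula of Donnelly \cite{Do} and Kreck-Stolz \cite{KS},
$$\mu(M)\equiv\frac1{a_k}\Big(\overline\eta(D_M)+t_k\,\eta(B_M)-\int_M\widehat N_k\Big)\ \ {\rm mod}\ \Z.\eqno(2.3)$$

Now let $X$ be a homotopy $n$-sphere and let $f$ be an orientation preserving periodic diffeomorphism of $X$. Choose an $f$-invariant metric and one of the two lifts $\tilde f$ of $f$ to the spinor bundle. The lift defines a spin structure on the mapping torus $T_f$, which satisfies the above cohomological condition.

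Let $K$ be the space of positive harmonic spinors on $X$. Since $n\equiv2$ mod $4$, charge conjugation identifies the space of negative harmonic spinors equivariantly with $\overline K$. Thus the equivariant index of the Dirac operator is the virtual character
$$I=K-\overline K.$$
Its values are algebraic integers, and $I(\pm1)=0$. If $k$ is odd, then $\dim K$ mod $2$ is the invariant $\alpha(X)$ \cite{AS5}, which vanishes for $X=S^n$.

\begin{thm}
\emph{Let $e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_h}$, with $0\leq\theta_j<1$, be the eigenvalues of $\tilde f$ on $K$. Then}
$$\mu(T_f)\equiv\pm\frac1{a_k}\sum_{j=1}^h(1-2\theta_j)\ \ {\rm mod}\ \Z.\eqno(2.4)$$
\emph{If $X=S^n$, then $\mu(T_f)=\pm\mu(f)$, and so}
$$\exp\big(2\pi i\,\mu(f)\big)=\det(\tilde f|K)^{\pm2/a_k}.\eqno(2.5)$$
\end{thm}

This is an elementary case of the relation between $\eta$-invariants and the holonomy of determinant lines due to Witten \cite{Wi} and Bismut-Freed \cite{BF}.

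\begin{proof}
Give $T_f$ the metric which lifts to the product metric on $\R\times X$, and apply (2.3). The Pontrjagin forms of $X$ have $f$-invariant primitives. With these primitives, $\widehat N_k$ is locally the pull-back of an $(n+1)$-form on $X$, so it vanishes.

The Dirac operator of $T_f$ is $-i\Gamma\partial_t+D_X$, where $\Gamma$ is the chirality on $X$. On sections with values orthogonal to $\ker D_X$, it is invertible and anticommutes with $\Gamma D_X|D_X|^{-1}$. These sections therefore contribute nothing to $\overline\eta$. For a suitable orientation of $T_f$, the $j$-th eigenline in $K$ and its conjugate in $\overline K$ each contribute the spectrum $2\pi(\theta_j+\Z)$. The reduced $\eta$-invariant of this spectrum is $\frac12-\theta_j$. Hence $\overline\eta(D_{T_f})=\sum_j(1-2\theta_j)$.

The operator $B_{T_f}$ has the same form, with $d+d^*$ in place of $D_X$ and the Signature grading in place of $\Gamma$. Since $f$ acts trivially on the harmonic forms of $X$, the spectrum is symmetric and $\eta(B_{T_f})=0$. This proves (2.4).

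Let $X=S^n$. Then $f$ is isotopic to a diffeomorphism supported in a disk, so $T_f\cong(S^1\times S^n)\#(\pm\Sigma_f)$ (cf. \cite{Bro}). Both spin structures on $S^1\times S^n$ extend over $S^1\times D^{n+1}$, and (2.1) gives $\mu(T_f)=\pm\mu(f)$. Finally $h/a_k$ is an integer, so (2.4) implies (2.5).
\end{proof}

For an odd prime $p$, put $\zeta=e^{2\pi i/p}$. Let $v$ be a $p$-adic valuation on the algebraic numbers, normalized by $v(\zeta-1)=1$.

\begin{cor}
\emph{Let $X=S^n$.}

(a) \emph{Suppose that $I$ vanishes on all powers of $\tilde f$. If $k$ is even, or if $f$ has odd order, then $\mu(f)=0$.}

(b) \emph{If $f$ has odd prime order $p$, then $\mu(f)\neq0$ if and only if $v(I(\tilde f))=1$.}
\end{cor}

\begin{proof}
In (a) we have $K\cong\overline K$, so $\det(\tilde f|K)=\pm1$. By (2.5), $\mu(f)=0$ for even $k$, and $2\mu(f)=0$ in any case.

In (b) we may take $\tilde f$ of order $p$. Let $m_b$ be the virtual multiplicity of $\zeta^b$ in $I$, and let $m=\sum bm_b$. Then $\det(\tilde f|K)^2=\zeta^m$. Since $\sum m_b=0$, we also have $I(\tilde f)\equiv m(\zeta-1)$ mod $(\zeta-1)^2$. So both conditions say that $p\nmid m$.
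\end{proof}

\section{The fixed point contributions}

Let $g\neq{\rm id}$ be an orientation preserving diffeomorphism of $S^n$ whose order is a power of a prime $p$. By Smith theory \cite{Bre}, $F=\Fix(g)$ is a mod $p$ homology sphere. It has even dimension $2j$, and it is nonempty because the Lefschetz number is $2$. If $j=0$, we write $F=\{P,Q\}$. If $j>0$, then $F$ is an orientable rational homology sphere. Its rational Pontrjagin classes vanish by the Signature theorem.

Split the normal bundle formally into oriented plane bundles, with Euler classes $x_l$, on which $g$ rotates by angles $\theta_l\not\equiv0$ mod $2\pi$. Put
$$A(g)=\prod_l|2\sin(\theta_l/2)|.$$
This is an algebraic integer of positive $p$-adic valuation. For $j=0$ there are two such numbers, $A_P(g)$ and $A_Q(g)$. For $j>0$, let $u\in H^{2j}(F;\Q)$ be the orientation class, and define the number $\delta(g)$ by
$$\prod_l\frac{\sinh\frac12(x_l+i\theta_l)}{\sinh\frac12(i\theta_l)}=1+\delta(g)\,u.\eqno(3.1)$$
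If $j=1$, then $F=S^2$ and the splitting is an actual one. With $c_l=\int_Fx_l$,
$$\delta(g)=\sum_lc_l\,y(e^{i\theta_l}),\qquad y(z)=\frac{z+1}{2(z-1)}.\eqno(3.2)$$

By the equivariant index theorem \cite{AB,AS3}, a component of $F$ contributes $\pm\int\widehat A(F)\prod_l\big(2\sinh\frac12(x_l+i\theta_l)\big)^{-1}$ to $I(\tilde g)$. Writing $\sim$ for equality up to a fourth root of unity, we get
$$I(\tilde g)\sim\frac{\delta(g)}{A(g)}\quad(j>0),\qquad I(\tilde g)\sim\frac1{A_P(g)}\pm\frac1{A_Q(g)}\quad(j=0).\eqno(3.3)$$

\begin{lem}
\emph{Suppose that $-1$ is not an eigenvalue of $dg$ along $F$. Then $\Fix(g^2)=F$, and}
$$\delta(g)=2^{j-1}\delta(g^2)\quad(j>0),\qquad\frac{A_P(g^2)}{A_Q(g^2)}=\Big(\frac{A_P(g)}{A_Q(g)}\Big)^2\quad(j=0).\eqno(3.4)$$
\emph{The same holds on any even dimensional mod $p$ homology sphere in place of $S^n$.}
\end{lem}

\begin{proof}
The set $\Fix(g^2)$ is a mod $p$ homology sphere of dimension $2j$ containing $F$, so it equals $F$. By the equivariant Signature theorem \cite{AS3}, a component of $F$ contributes $\pm2^j\int\prod_l\coth\frac12(x_l+i\theta_l)$ to $\Sign(g)$. Now
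$$\coth\frac z2=\frac{\sinh z}{2\sinh^2(z/2)}.$$
For $j>0$, the contribution is therefore a nonzero multiple of
$$\int_F\big(1+2^j\delta(g^2)u\big)\big(1+\delta(g)u\big)^{-2}=2^j\delta(g^2)-2\delta(g).\eqno(3.5)$$
For $j=0$, the contribution of $P$ has absolute value $A_P(g^2)/A_P(g)^2$, and likewise for $Q$. Since there is no middle dimensional rational cohomology, $\Sign(g)=0$, and (3.4) follows.
\end{proof}

\begin{prop}
\emph{If $p$ is odd and $I(\tilde g)\neq0$, then $F=S^2$ and $d(p)\leq2k-2$.}
\end{prop}

\begin{proof}
We have $g^{2^e}=g$ for some $e\geq1$. Apply (3.4) $e$ times. If $j\geq2$, this gives $\delta(g)=0$. If $j=0$, it gives $A_P=A_Q$. Then $I(\tilde g)$ is $0$ or $\sim2/A_P$, and the latter is not an algebraic integer. Hence $j=1$, and there are $2k-2$ indices $l$.

For a root of unity $z$, let $c(z)$ be the sum of the $c_l$ with $e^{i\theta_l}=z$, minus the sum of those with $e^{i\theta_l}=\bar z$. Then $c(\bar z)=-c(z)$, and $c\not\equiv0$ because $\delta(g)\neq0$. For each power $q>1$ of $p$, apply Lemma 3.1 to the action of $g$ on $\Fix(g^q)$ and on $\Fix(g^{q/p})$, and subtract. This gives
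$$\sum_zc(z)\,y(z^2)=\sum_zc(z)\,y(z),$$
where $z$ runs over the primitive $q$-th roots of unity.

The numbers $\cot(\pi b/q)$, with $0<b<q/2$ and $b$ prime to $q$, are linearly independent over $\Q$ (Chowla, Okada \cite{Ok}). It follows that $c(z^2)=c(z)$. So $c$ is a nonzero constant on some orbit of $z\mapsto z^2$. This orbit has at least $d(p)$ elements, and no two of them are conjugate, since $c(\bar z)=-c(z)$. Hence there are at least $d(p)$ indices $l$.
\end{proof}

We can now prove the last assertion of Theorem 1.2. A periodic $f$ is a product of powers $f_p$ of $f$, where $f_p$ has $p$-power order, and $\mu(f_p)$ is the $p$-primary part of $\mu(f)$. Suppose that $p$ is odd and $\mu(f_p)\neq0$. Then $d(p)\leq2k-2$ by Corollary 2.1(a) and Proposition 3.1, while $d(p)$ divides $2k-1$ by (2.2).

\section{A proof of Theorem 1.1}

Here $k=2$, and $2k-1=3$ has no proper divisor greater than $1$. By Section 3, $\mu(f)$ has no odd part, so we may assume that the order of $f$ is a power of $2$. Since $\mu$ is injective on $\Theta_7$, Corollary 2.1(a) reduces Theorem 1.1 to the following statement.

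\begin{prop}
\emph{If $g$ is an orientation preserving diffeomorphism of $S^6$ of $2$-power order, then $I(\tilde g)=0$.}
\end{prop}

\begin{proof}
We use induction on the order, the case $g={\rm id}$ being clear. Let $g\neq{\rm id}$, and let $\widetilde G$ be the abelian group generated by $\tilde g$ and $-1$. By induction, $I$ vanishes on the subgroup of index two which lies over $\langle g^2\rangle$.

Let $\sigma$ be the character of $\widetilde G$ with this subgroup as kernel. Then any two characters $\chi$ and $\chi\sigma$ have opposite multiplicities in $I$, and $\sigma(\tilde g)=-1$. So $I(\tilde g)$ is twice an algebraic integer. If $v_2$ is a $2$-adic valuation with $v_2(2)=1$, this says that
$$v_2(I(\tilde g))\geq1.\eqno(4.1)$$
We check the possible fixed point sets in turn, using (3.3).

(i) Let $\dim F=4$. The only class $x_l$ lies in $H^2(F;\Q)=0$, so $\delta(g)=0$.

(ii) Let $F=S^2$. If neither angle is $\pi$, then $\delta(g)=\delta(g^2)$ by (3.4), and this is $0$ by induction. If both angles are $\pi$, then $\delta(g)=0$ because $y(-1)=0$. Suppose that $\theta_1=\pi$ and $\theta_2\not\equiv\pi$. Then the second plane bundle is the restriction of the normal bundle of $\Fix(g^2)$, which is a rational homology $4$-sphere. So $c_2=0$, and again $\delta(g)=0$.

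(iii) Let $F=\{P,Q\}$, with no angle equal to $\pi$. By induction and (3.3), $A_P(g^2)=A_Q(g^2)$. By (3.4), $A_P(g)=A_Q(g)$. Thus $I(\tilde g)$ is $0$ or $\sim2/A_P(g)$, and (4.1) excludes the latter.

(iv) Let $F=\{P,Q\}$, with angles $(\pi,\theta_2,\theta_3)$ at $P$. Then $\Fix(g^2)$ has positive dimension and is connected, so $dg^2$ has the same eigenvalues at $P$ and $Q$. Hence the angles at $Q$ can be taken to be $(\pi,\theta_2+\epsilon_2\pi,\theta_3+\epsilon_3\pi)$ with $\epsilon_l\in\{0,1\}$. Put $s_l=2\sin(\theta_l/2)$ and $s_l'=2\cos(\theta_l/2)$. According as $(\epsilon_2,\epsilon_3)$ is $(0,0)$, $(0,1)$ or $(1,1)$, we find
$$I(\tilde g)\sim\frac{1\pm1}{2s_2s_3},\qquad I(\tilde g)\sim\frac{s_3'\pm s_3}{2s_2s_3s_3'},\qquad I(\tilde g)\sim\frac{s_2's_3'\pm s_2s_3}{2s_2s_3s_2's_3'}.$$
The case $(1,0)$ is symmetric to $(0,1)$. The last two numerators have the forms $\sqrt2\cdot2\cos\phi$ and $2\cdot2\cos\phi$, with $\phi\in\pi\Z[\frac12]$.

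For such $\phi$, each of $2\cos\phi$ and $2\sin\phi$ is a root of unity times $1-z$, where $z$ is a root of unity of $2$-power order. So it either vanishes or has $0<v_2\leq1$. Thus every nonzero numerator has $v_2\leq2$, and every denominator has $v_2>1$. By (4.1), $I(\tilde g)=0$.
\end{proof}

This completes the proof of Theorem 1.1 and Corollary 1.1.

\section{A proof of Theorem 1.2}

The last assertion was proved in Section 3. It remains to treat maps of prime order.

\subsection{Involutions}
Let $f$ be an orientation preserving involution of $S^n$. If $j>0$, the normal bundle of $F$ has vanishing rational Pontrjagin classes, because $TF$ and $TS^n$ do. As all angles are $\pi$, the left side of (3.1) is a series in these classes, so $\delta(f)=0$. If $j=0$, then $|I(\tilde f)|$ is $0$ or $2^{1-n/2}$, and integrality forces $0$. By Corollary 2.1(a), $\mu(f)=0$ when $k$ is even.

Let $k$ be odd, so that $n\geq10$ and $n\equiv2$ mod $8$. There is then a homotopy $n$-sphere $\Sigma$ of order two with $\alpha(\Sigma)\neq0$ \cite{Ad,ABP}. Let $R$ be the linear involution of $S^n$ with fixed set of codimension $4$. Its lifts satisfy $\tilde R^2=1$. Attaching two copies of $\Sigma$ at a free orbit gives an involution $f$ of $S^n\#\Sigma\#\Sigma\cong S^n$.

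The trace of this connected sum is an equivariant cobordism $Y\simeq S^n\vee S^n\vee S^n$. Since $Y$ is simply connected, $\tilde R$ extends to a lift over $Y$ whose square is $1$. The mapping torus of $Y$ is thus a spin cobordism between $T_f$ and $T_R\sqcup(S^1\times\Sigma)$. Here $S^1\times\Sigma$ is the mapping torus of ${\rm id}_\Sigma$ with the identity lift.

This cobordism has rational cohomology only in degrees $0,1,n,n+1$, so by (2.1) its two ends have the same $\mu$ invariant. We have $\mu(T_R)=0$ as $R$ is isotopic to the identity, and $\mu(S^1\times\Sigma)=\frac12$ by (2.4). Hence $\mu(f)=\frac12$. This settles the case $p=2$.

\subsection{Odd primes}
By Section 3 we may assume that $d=d(p)$ is a proper divisor of $2k-1$. In particular $d$ is odd and $2k-1\geq9$. Put $r=2k-2$.

Let $C=\langle f\rangle$ be cyclic of order $p$. Consider a complex $C$-vector bundle $\xi$ over $S^2$ which is a sum of $r$ line bundles. Let the $l$-th have Chern number $c_l$, and let $f$ act on it by $\zeta^{b_l}\neq1$. Put
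$$\delta=\sum_lc_l\,y(\zeta^{b_l}),\qquad\kappa=\sum_lc_l(\zeta^{b_l}-\zeta^{-b_l}).$$
By Corollary 2.1(b), Proposition 3.1 and (3.3), a diffeomorphism $f$ of $S^n$ of order $p$ has $\mu(f)\neq0$ if and only if its fixed point set is $S^2$ and its normal bundle $\xi$ satisfies
$$v(\delta)=r+1=2k-1.\eqno(5.1)$$

We expand $\delta$ and $\kappa$ in $\Q_p(\zeta)$. Choose a uniformizer $\varpi$ with $\varpi^{p-1}=-p$. The automorphism $\sigma_b:\zeta\mapsto\zeta^b$ sends $\varpi$ to $[b]\varpi$, where $[b]\in\Z_p$ is the Teichm\"uller representative of $b$. Write
$$y(\zeta)=\sum_{-1\leq i\leq p-4}\beta_i\varpi^i,\qquad\zeta-\zeta^{-1}=\sum_{1\leq i\leq p-2}\gamma_i\varpi^i,$$
with $\beta_i,\gamma_i\in\Z_p$. Only odd $i$ occur, since $\sigma_{-1}$ changes the sign of both numbers.

In the ring $\Z_p[\zeta]/p={\bf F}_p[\varpi]/\varpi^{p-1}$, the truncated logarithm of $\zeta$ is multiplied by $b$ under $\sigma_b$. So $\zeta=\exp(\epsilon\varpi)$ in this ring, for some $\epsilon\in{\bf F}_p^\times$. It follows that every $\gamma_i$ with $i$ odd is a unit, and that
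$$\beta_i\equiv\epsilon^iB_{i+1}/(i+1)!\ \ {\rm mod}\ p.$$
With $\hat c(i)=\sum_lc_l[b_l]^i$, we obtain
$$\delta=\sum_i\beta_i\,\hat c(i)\,\varpi^i,\qquad\kappa=\sum_i\gamma_i\,\hat c(i)\,\varpi^i.\eqno(5.2)$$
In each sum the nonzero terms have distinct valuations mod $p-1$. So the valuation of the sum is the least of them.

Let $i_0$ be the residue of $2k-1$ mod $p-1$. It is an odd multiple of $d$, and $d\nmid p-2$, so $1\leq i_0\leq p-4$. By the Kummer congruence, $\beta_{i_0}$ is a unit if and only if $p$ does not divide the numerator of $B_{2k}/2k$.

\smallskip
\emph{Necessity of} (ii). Suppose that $\mu(f)\neq0$. The equivariant Chern character of $TS^n\otimes{\bf C}$ on $F=S^2$ is $\tau+\kappa u$, where $\tau$ is an algebraic integer. So the Dirac operator twisted by this bundle has equivariant index $\sim(\kappa-\tau\delta)/A(f)$. This number and $\delta/A(f)$ are algebraic integers. Hence $v(\kappa)\geq v(A(f))=r$.

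It follows that $v(\hat c(i_0)\varpi^{i_0})\geq r$. This valuation is congruent to $2k-1$ mod $p-1$, so it is at least $2k-1$. On the other hand, (5.1) gives $v(\beta_{i_0}\hat c(i_0)\varpi^{i_0})=2k-1$. Thus $\beta_{i_0}$ is a unit.

\smallskip
\emph{Sufficiency of} (ii). We use the following existence result, proved in Section 5.3.

\begin{prop}
\emph{Suppose that $\hat c(i)=0$ whenever $d\nmid i$, and that $v(\kappa)\geq r$. Then, for some integer $N$ prime to $p$, the standard sphere $S^n$ has a smooth $C$-action with fixed point set $S^2$ whose normal bundle has weights $b_l$ and Chern numbers $Nc_l$.}
\end{prop}

Let $H$ be the subgroup of $(\Z/p)^\times$ generated by $2$. It has odd order $d$, so $\pm H$ has index $m=(p-1)/2d$. Choose coset representatives $e_0,\dots,e_{m-1}$ for $\pm H$, and put $w_a=[e_a]^d$. The squares $w_a^2$ are distinct mod $p$. Write
$$2k-1=i_0+s(p-1),\qquad i_0=(2j_0+1)d,\qquad0\leq j_0<m.$$
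By the Vandermonde determinant, there are integers $C_0,\dots,C_{j_0}$ for which $\sum_aC_aw_a^{2j+1}$ is divisible by $p$ for $0\leq j<j_0$, but not for $j=j_0$.

For each $a\leq j_0$ and each $h\in H$, take a line bundle of weight $e_ah$ and Chern number $p^sC_a$. This gives $d(j_0+1)\leq\frac12(2k-1+d)<2k-1$ line bundles. Add line bundles of weight $1$ and Chern number $0$ until there are $r$. Then $\hat c(i)=0$ for $d\nmid i$, and
$$\hat c\big((2j+1)d\big)=d\,p^s\sum_aC_aw_a^{2j+1}.$$
Consequently $v(\hat c(i)\varpi^i)$ equals $2k-1$ for $i=i_0$, and is larger for all other odd $i$ with $-1\leq i\leq p-2$. By (5.2), $v(\kappa)=2k-1$. Since $\beta_{i_0}$ is a unit, also $v(\delta)=2k-1$. The action given by Proposition 5.1 therefore satisfies (5.1), and $\mu(f)\neq0$.

\begin{rem}
For $S^{18}$ and $p=7$, the weights are $(1,2,4,1,1,1,1,1)$ and the Chern numbers are $N(7,7,7,0,0,0,0,0)$. Since $\cot\frac\pi7+\cot\frac{2\pi}7+\cot\frac{4\pi}7=\sqrt7$, we get $\delta=\pm\frac{7N}2\sqrt{-7}$, which has valuation $9$.
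\end{rem}

\subsection{A proof of Proposition 5.1}
We follow the surgery approach to semifree actions of Browder-Petrie \cite{BP} and Schultz \cite{Sc}, keeping track of powers of $p$. Three known results are needed.

(A) (Sullivan; see \cite[Chapter V]{May} and \cite[Chapter 5]{MM}.) Localize at $p$, and let $\ell$ be a positive integer generating $(\Z/p^2)^\times$. There are splittings $SG\simeq J\times{\rm Cok}J$ and $G/O\simeq BSO\times{\rm Cok}J$. On the factor $BSO$, the natural map $G/O\to BSO$ is $\psi^\ell-1$.

(B) (The Segal conjecture \cite{Ca}.) The $p$-primary part of the stable cohomotopy group $\pi^{-2}(BC)=[S^2\wedge BC_+,SG]$ is that of $\pi_2^s\oplus\pi_2^s(BC_+)$, which is zero.

(C) (\cite[Chapter 13A]{Wa}, \cite{HT}.) The kernel of the multisignature on the surgery group $L_n^h(\Z[C])$ is a finite $2$-group.

Let $V$ be the fiber of $\xi$ over the base point $*\in S^2$, and let $L=S(V)/C$, a lens space of dimension $2r-1$. Pulling $\xi$ back by a self-map of $S^2$ of degree $N$ multiplies all the $c_l$ by $N$. We do this several times below, always with $N$ prime to $p$, and call it \emph{passing to a multiple}. It preserves the hypotheses.

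\smallskip
\emph{Step 1. A fiber homotopy trivialization.} A $C$-map $S^2\times S(V)\to S(\xi)$ over $S^2$ is the same as a section of an $S^{2r-1}$-bundle over $S^2\times L$. We extend the section over $*\times L$ given by the identity. The first obstruction is the Euler class
$$\prod_l(b_lt+c_lu)=\Big(\prod_lb_l\Big)\Big(\sum_lc_lb_l^{-1}\Big)\,t^{r-1}u\ \in\ H^{2r}(S^2\times L,*\times L;\Z)\cong\Z/p,$$
where $t$ generates $H^2(L;\Z)$. It vanishes because $\hat c(-1)=0$. The only other obstruction lies in $H^{2r+1}(S^2\times L,*\times L;\Z/2)$, and it vanishes on passing to the multiple $N=2$.

The resulting map has degree one on the fibers, so it is an equivariant fiber homotopy equivalence. Let $h:S(\xi)\to S^2\times S(V)$ be a smooth homotopy inverse which is the identity near $*$. The quotient map $\bar h:S(\xi)/C\to S^2\times L$ defines an element $x$ of the group in the middle of the smooth surgery exact sequence
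$$L_n^h(\Z[C])\longrightarrow{\mathcal S}^h_\partial(D^2\times L)\longrightarrow[S^2\wedge L_+,G/O].\eqno(5.3)$$
Passing to a multiple replaces $x$ by $Nx$.

\smallskip
\emph{Step 2. The normal invariant.} The Borel construction turns $\xi$ and $V$ into vector bundles $\xi_C$ and $V_C$ over $S^2\times BC$. The radial extension of $h$ is a proper fiber homotopy equivalence $\xi_C\to V_C$, and it is classified by a map
$$\nu:S^2\wedge BC_+\to G/O.$$
Over $S^2\times L$, this equivalence is transverse to the tautological section $[w]\mapsto[w,w]$ of $V_C$. The inverse image of that section is $S(\xi)/C$, and it projects to $S^2\times L$ by $\bar h$. So the restriction of $\nu$ to $S^2\wedge L_+$ is the normal invariant of $x$.

Localize at $p$. By (A) and (B), the ${\rm Cok}J$ component of $\nu$ is null. Hence $\nu$ comes from a class $z\in\widetilde{KO}(S^2\wedge BC_+)$ with $(\psi^\ell-1)z=\pm(\xi_C-V_C)$.

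By Atiyah's theorem \cite{At}, evaluation of characters at $f$ identifies $\widetilde K(BC)$ with $\varpi\Z_p[\zeta]$. Since $K(L)$ is the representation ring of $C$ modulo the Euler class of $V$, the classes which vanish on $L$ are those with $v\geq r$. Complexification and Bott periodicity then give
$$\widetilde{KO}(S^2\wedge BC_+)_{(p)}=\bigoplus_{i\ {\rm odd},\ 1\leq i\leq p-2}\Z_p\,\varpi^i.$$
Under this identification, $\psi^\ell$ acts as $\ell\sigma_\ell$, and $\xi_C-V_C$ corresponds to $\kappa$.

On the $i$-th summand, $\psi^\ell-1$ is multiplication by $\ell[\ell]^i-1$. This is a unit for $i\neq p-2$, and it is nonzero for $i=p-2$. The component of $\kappa$ with $i=p-2$ vanishes, since $d\nmid p-2$. Therefore $v(z)=v(\kappa)\geq r$, and $z$ vanishes on $S^2\wedge L_+$.

So the normal invariant of $x$ is trivial at $p$. It lies in a finite group, and after passing to a multiple it is zero.

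\smallskip
\emph{Step 3. The surgery obstruction.} By (5.3), there is a normal cobordism $Z$ from $S(\xi)/C$ to $S^2\times L$ whose surgery obstruction $\omega\in L_n^h(\Z[C])$ maps to $\pm x$. With $\widetilde Z$ the corresponding $p$-fold cover, form the closed $C$-manifold
$$X=D(\xi)\cup\widetilde Z\cup\big(D^3\times S(V)\big).\eqno(5.4)$$
Its fixed point set is $S^2$, with normal bundle $\xi$. The two outer pieces have no cohomology in the middle dimension $r+1$. So the multisignature of $\omega$ is the equivariant Signature of $X$.

By (3.5), the value of this Signature at $f^b\neq1$ is a multiple of $\sigma_b(\sigma_2\delta-\delta)$. This is zero, because only multiples $i$ of $d$ occur in (5.2), and $[2]^i=1$ for these. The value at $1$ is zero since $n\equiv2$ mod $4$. By (C), $\omega$ has $2$-power order.

After passing to a multiple, we therefore have $x=0$, and $Z$ can be taken to be an $h$-cobordism. The manifold $X$ in (5.4) then maps to
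$$S^n=\big(S^2\times D(V)\big)\cup\big(D^3\times S(V)\big)$$
by homotopy equivalences on the two pieces and on their common boundary. Hence $X$ is a homotopy sphere.

\smallskip
\emph{Step 4. Making the sphere standard.} Let $X'$ be $X$ with the opposite orientation and with the generator of $C$ acting by $f^{-1}$. Give the normal bundle of its fixed point set the conjugate complex structure, so that the weights are again $b_l$. Since $r$ is even, conjugation preserves the orientation of the normal fibers. The fixed sphere in $X'$ thus receives the opposite orientation, and the Chern numbers are again $c_l$.

The equivariant connected sum of $X$ and $X'$ at a fixed point has fixed point set $S^2$, weights $b_l$ and Chern numbers $2c_l$. Its underlying manifold is $X\#(-X)\cong S^n$.

This proves Proposition 5.1, and with it Theorem 1.2 and Corollary 1.2. \qed

\end{document}
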